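\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{exam}[prop]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Divergence of Fourier series for self-replicating spectra]{Almost everywhere divergence of Fourier series for self-replicating spectra of self-similar measures}
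\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80, 42A20, 42A65}

\begin{abstract}
A spectrum of a self-similar measure is \emph{self-replicating} if it consists of the finite base $N$ expansions with digits in a fixed set. These digits give it a canonical enumeration. We prove that Carleson's theorem can fail for the resulting orthonormal basis. If a measure on $\R$ is generated by a Hadamard triple whose dual digits contain a three-term arithmetic progression, then it has a self-replicating spectrum for which the Fourier series of a generic continuous function diverges almost everywhere. For Lebesgue measure this gives an explicit base $6$ ordering of the integers. We also consider summation by the size of the frequency. For singular measures, the same spectra then give almost everywhere divergence in $L^p$ for all $p<2$, and unbounded partial sum operators for all $p\ne2$. In the plane, summation by size fails almost everywhere even for continuous functions.
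\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Put $e(x)=e^{2\pi ix}$ and $e_\la(x)=e(\la x)$. We say that $\La$ is a \emph{spectrum} of a probability measure $\mu$ when $\{e_\la:\la\in\La\}$ is an orthonormal basis of $L^2(\mu)$. Given an integer $N\ge2$ and a finite set $\D\subset\Z$, the \emph{self-similar measure} $\mu_{N,\D}$ is the law of $\sum_{j\ge1}d_jN^{-j}$, where the $d_j$ are independent and uniform on $\D$.

The standard spectra of these measures are built from digits. Given $\LL=\{\ell_0=0,\ell_1,\dots,\ell_{q-1}\}\subset\R$, put
\begin{equation}\label{enum}
\la_n=\sum_{j\ge0}\ell_{n_j}N^j\quad\text{for}\quad n=\sum_{j\ge0}n_jq^j,\quad 0\le n_j<q,
\end{equation}
and $\La(N,\LL)=\{\la_n:n\ge0\}$. If the sequence $(e_{\la_n})_{n\ge0}$ is an orthonormal basis of $L^2(\mu)$, we call $\La=\La(N,\LL)$ a \emph{self-replicating spectrum}. It satisfies $\La=\LL\oplus N\La$.

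Jorgensen and Pedersen \cite{JP} discovered that $\La(4,\{0,1\})$ is a spectrum of $\mu_{4,\{0,2\}}$. More generally, $(N,\D,\LL)$ is a \emph{Hadamard triple} if $\LL\subset\Z$, $\#\D=\#\LL=q$ and the matrix $q^{-1/2}(e(d\ell/N))_{d,\ell}$ is unitary. For such triples {\L}aba and Wang \cite{LW} determined when $\La(N,\LL)$ is a spectrum. An, Fu and Jiang \cite{AFJ} did the same for the product-form Hadamard triples of An and Lai \cite{AL}, and named the convergence of the resulting Fourier series as the next question.

There are two natural ways to sum these series, in the order \eqref{enum} and by size:
$$
s_nf=\sum_{i<n}\langle f,e_{\la_i}\rangle e_{\la_i},\qquad
S_Rf=\sum_{\la\in\La,\ |\la|\le R}\langle f,e_\la\rangle e_\la .
$$
For the pair of Jorgensen and Pedersen the two families coincide. The classical theorems of M. Riesz, Carleson \cite{Ca} and Hunt \cite{Hu} suggest the following problems.

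\begin{problem}\label{P1}
Does Carleson's theorem hold for every self-replicating spectrum? That is, does $s_nf\to f$ almost everywhere for each $f\in L^2(\mu)$, or at least for each continuous $f$?
\end{problem}

\begin{problem}\label{P2}
Does every self-replicating spectrum admit some $p<2$ such that $S_Rf$ converges, in norm or almost everywhere, for all $f\in L^p(\mu)$?
\end{problem}

Earlier work comes from two directions.
\begin{itemize}
\item Strichartz \cite{St} proved, for a class of pairs containing that of Jorgensen and Pedersen, that $s_{q^k}f\to f$ uniformly when $f$ is continuous. Tang and Wu \cite{TW} recently treated almost everywhere convergence for the middle-fourth Cantor measure. For other digits, Dutkay, Han and Sun \cite{DHS} found continuous functions whose series diverge at a point, and Pan and Ai \cite{PA} found integrable functions whose series diverge on a set of positive measure. See \cite{E1,E2} for further results on scaled spectra. Neither kind of example conflicts with Carleson's theorem, since both occur for the classical Fourier series.

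\smallskip
\item For Lebesgue measure, \eqref{enum} rearranges the trigonometric system into the \emph{scrambled Fourier series} of \cite{DHS}. Kolmogorov and Zahorski showed that some rearrangement destroys almost everywhere convergence; see \cite{Za,Ol}. Their rearrangement is constructed for that purpose. In contrast, the standard digit rearrangements of the Walsh system preserve almost everywhere convergence in $L^2$ \cite{Bi,Sc}.
\end{itemize}

\subsection{Main results}
We answer both problems in the negative. A property holds for a \emph{generic} element of a Banach or Fr\'echet space if it holds on a dense $G_\delta$ set. The nonzero digits in \eqref{enum} may be listed in any order.

\begin{theo}\label{main}
Let $(N,\D,\LL_0)$ be a Hadamard triple with $0\in\D$ and $\gcd(\D)=1$. Suppose that three distinct elements of $\LL_0$ form an arithmetic progression modulo $N$. Then $\mu=\mu_{N,\D}$ has a self-replicating spectrum $\La(N^m,\LL)$, with $m\ge1$ and $\LL\subset\Z$, for which the following hold.
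\begin{enumerate}
\item[(i)] A generic $f\in C(\supp\mu)$ satisfies $\sup_n|s_nf|=\infty$ almost everywhere.
\item[(ii)] If $\#\D<N$, then a generic $f\in\bigcap_{p<2}L^p(\mu)$ satisfies $\sup_R|S_Rf|=\infty$ almost everywhere. Moreover, the operators $S_R$ are not uniformly bounded on $L^p(\mu)$ for any $p\in[1,\infty]\setminus\{2\}$.
\end{enumerate}
\end{theo}

The hypothesis holds for $\D=\{0,\dots,q-1\}$ whenever $q\ge3$ divides $N$. If $q\ge6$, one can take $m=1$ and write $\LL$ down (Example \ref{ex1}). The case $N=q=6$ concerns the classical trigonometric system.

\begin{coro}\label{circle}
Take $N=6$ and $(\ell_0,\dots,\ell_5)=(0,1,-4,3,-2,-7)$. Then \eqref{enum} lists every integer exactly once:
$$0,\ 1,\ -4,\ 3,\ -2,\ -7,\ 6,\ 7,\ 2,\ 9,\ 4,\ -1,\ \dots$$
Summed in this order, the Fourier series of a generic continuous function on the circle diverges almost everywhere.
\end{coro}

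In the plane, summation by size also fails for continuous functions.

\begin{theo}\label{plane}
Let $\mu$ and $m$ be as in Theorem \ref{main}. The self-similar measure $\mu\times{\rm Leb}|_{[0,1]}$ has a spectrum $\mathbf\Lambda$ with $\mathbf\Lambda=\mathbf L\oplus N^m\mathbf\Lambda$ for a finite set $\mathbf L\subset\R^2$, such that both the circular and the square partial sums of a generic continuous function are unbounded almost everywhere. In particular, the unit square has such a spectrum.
\end{theo}

The set $\mathbf L$ is not integral, so Theorem \ref{plane} says nothing about circular sums over $\Z^2$. The divergence in all these results is caused by one finite pattern of digits.

\begin{defi}\label{switch}
The set $\LL$ \emph{contains a switch} with respect to $N$ if there are integers $u,z$ and nonzero integers $t,c$ such that $\LL$ contains the four pairs
\begin{gather*}
\{u,\ u+c-Nc\},\qquad \{u-t,\ u-t+c-Nc\},\\
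\{u+t-Nc,\ u+t+c\},\qquad \{z,\ z+c\}.
\end{gather*}
The pairs need not be disjoint.
\end{defi}

\begin{theo}\label{crit}
Let $\La(N,\LL)$ be a self-replicating spectrum of $\mu=\mu_{N,\D}$. If $\LL$ contains a switch, then $\sup_n|s_nf|=\infty$ almost everywhere for a generic $f\in C(\supp\mu)$.
\end{theo}

Here $\LL$ need not be integral, so Theorem \ref{crit} applies to product-form spectra as well (Example \ref{ex2}).

We leave two cases open. The first is almost everywhere convergence of $S_Rf$ on the line for $f\in L^2(\mu)$; for our spectra, the order by size differs from \eqref{enum}. The second is Problem \ref{P1} for measures such as $\mu_{4,\{0,2\}}$, whose spectra contain no three-term progression.

The idea of the proof is as follows. In the presence of a switch, a carry records the parity of the number of occurrences of one digit. A block of consecutive terms of the series therefore acts on a long stretch of lower digits as $(1+V)/2$, where $V$ is a sign multiplier. We show that $V$ can imitate any multiplier with cubic phase on $\F_3^d$. Such a multiplier can concentrate each Fourier coefficient on a small set of its own. Each new stretch of digits thus adds a set of measure about $A^{-2}$ on which some block exceeds $A$. It leaves the earlier sets and the modulus of the function essentially unchanged, so the step can be repeated indefinitely.

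Some ingredients have precedents. The product $\prod(1+is\varphi_j)$ in Lemma \ref{emul} is the device of Salem and Zygmund \cite{SZ}; we keep its cubic term. That lemma yields nearly unimodular functions with nearly unimodular transforms, a phenomenon akin to K\"onig's problem \cite{BMMN,XZ}. Quadratic phases have been a known source of divergence since Fefferman \cite{Fe1}, and Theorem \ref{main}(ii) parallels his ball multiplier theorem \cite{Fe2}. We use no result from these papers.

Section \ref{sec2} sets up a model with independent variables and proves the two main lemmas. Section \ref{sec3} proves Theorems \ref{crit} and \ref{main}. Section \ref{sec4} contains the examples and the proofs of Corollary \ref{circle} and Theorem \ref{plane}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and known results}
An \emph{integral cycle} for $(N,\LL)$ is a periodic sequence of integers $x_j$ such that $Nx_{j+1}-x_j\in\LL$ for all $j$. Its terms lie between $\min\LL/(N-1)$ and $\max\LL/(N-1)$.

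\begin{theo}[\cite{LW}]\label{LW}
Let $(N,\D,\LL)$ be a Hadamard triple with $0\in\D\cap\LL$ and $\gcd(\D)=1$. If the only integral cycle is zero, then $\La(N,\LL)$ is a spectrum of $\mu_{N,\D}$.
\end{theo}

The Hadamard property depends only on $\LL$ modulo $N$, is invariant under translations of $\LL$, and forces the elements of $\LL$ to be incongruent modulo $N$.

In the next two lemmas, $\mu$ is a probability measure on a compact metric space $X$. The $T_R$ are the partial sum operators of an orthonormal system of bounded functions, taken over an increasing family of finite sets. We put $T^*g=\sup_R|T_Rg|$, and call the orthogonal projections $T_{R'}-T_R$ with $R<R'$ \emph{increments}. The first lemma is the category argument of Saks \cite{Sa}.

\begin{lem}\label{baire}
Let $\mathcal X$ be a Fr\'echet space with a continuous linear map into $L^1(\mu)$. Suppose that for each $A\ge1$, every neighbourhood of $0$ contains some $F$ with $\mu(T^*F\le A)<1/A$. Then $T^*g=\infty$ almost everywhere for a generic $g\in\mathcal X$.
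\end{lem}

\begin{proof}
The set $O_A=\{g:\mu(T^*g\le A)<1/A\}$ is open, because each $T_R$ maps $L^1$ boundedly into $L^\infty$. It remains to show that $O_A$ is dense.

Fix $g$, and choose $F$ in a given convex neighbourhood of $0$ with $\mu(T^*F\le A')<1/A'$. If $|T_RF(x)|>A'$, the numbers $r\in[0,1]$ with $|T_R(g+rF)(x)|\le A$ form a set of length at most $2A/A'$. By Fubini's theorem, some $r$ satisfies $\mu(T^*(g+rF)\le A)\le(1+2A)/A'$. For large $A'$ this means $g+rF\in O_A$.
\end{proof}

\begin{lem}\label{trunc}
Suppose that for each $A\ge1$ there is an integer $K$ with the following property. For every $\eta>0$ there are $F\in C(X)$ and $K$ finite families, each consisting of mutually orthogonal increments, such that
\begin{equation}\label{goal}
\big\||F|-1\big\|_2<\eta,\qquad \mu\Big(\max_P|PF|\le A\Big)<1/A,
\end{equation}
where $P$ runs through all the families. Then $T^*g=\infty$ almost everywhere for a generic $g\in C(X)$.
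\end{lem}

\begin{proof}
Put $F_1=F/\max(1,|F|)$. Then $|F_1|\le1$ and $\|F-F_1\|_2<\eta$. By orthogonality, $\|\max_P|P(F-F_1)|\|_2^2\le K\eta^2$. Hence $T^*F_1>(A-1)/2$ outside a set of measure $1/A+K\eta^2$. Since $A$ and then $\eta$ are arbitrary, Lemma \ref{baire} applies to small multiples of such functions $F_1$.
\end{proof}

\subsection{A model with independent variables}
Let $\T$ be the unit circle and $\omega=e(1/3)$. Fix a probability measure $\nu$ on $\T$ with
\begin{equation}\label{moments}
\int\zeta\,d\nu=\int\zeta^2\,d\nu=0 .
\end{equation}
For a finite set $W$, a \emph{$W$-polynomial} is a function on $\T^W$ of the form
$$
f(\zeta)=\sum_{k\in\{-1,0,1\}^W}c_k\zeta^k,\qquad \zeta^k=\prod_{i\in W}\zeta_i^{k_i}.
$$
For $\theta\in\{1,\omega,\omega^2\}^W$, let $\PP_\theta$ be the image of $\nu^W$ under $\zeta\mapsto\theta\zeta=(\theta_i\zeta_i)_i$, and let $\|\cdot\|_\theta$ be its $L^2$ norm. By \eqref{moments}, the monomials $\zeta^k$ are orthonormal for every $\PP_\theta$, and the moments $\E\zeta_i^j$ with $|j|\le3$ do not depend on $\theta$. Define a linear operator $V=V_W$ by
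$$
V\zeta^k=(-1)^{\#\{i\in W:\ k_i=1\}}\zeta^k .
$$
It is multiplicative on products of polynomials in disjoint sets of variables.

Give $G=\F_3^d$ its uniform probability, and put $\chi_m(y)=\omega^{m\cdot y}$. A \emph{cubic multiplier} is an operator on $L^2(G)$ of the form $U\chi_m=\omega^{P(m)}\chi_m$, where $P$ is a polynomial over $\F_3$ of degree at most $3$. The next lemma says that $V$ imitates every such operator.

\begin{lem}\label{emul}
Let $U$ be a cubic multiplier on $G$ and let $\eta>0$. There are a finite set $W$, Borel maps $Y:\T^W\to G$ and $\rho:\T^W\to\T$, and a linear map $h\mapsto\widetilde h$ from $L^2(G)$ to $W$-polynomials, such that for all $\theta$, all $h$ and all $E\subset G$,
\begin{gather*}
\|\widetilde h-\rho\,h(Y)\|_\theta\le\eta\|h\|,\qquad
\|V\widetilde h-\overline\rho\,(Uh)(-Y)\|_\theta\le\eta\|h\|,\\
\big|\PP_\theta(Y\in E)-\#E/\#G\big|\le\eta .
\end{gather*}
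\end{lem}

\begin{proof}
We use a parameter $n\to\infty$, and write $g\approx g'$ if $\|g-g'\|_\theta\to0$ uniformly in $\theta$.

\smallskip
\noindent\emph{Step 1: one cube.} Let $\alpha\in\R$. We construct polynomials $b_m$, $m\in\Z$, and a function $y$ with values in $\R/\Z$ whose law tends to the uniform one, such that for each fixed $m$,
\begin{equation}\label{onecube}
b_m\approx e(my),\qquad Vb_m\approx e(\alpha m^3)\,e(-my).
\end{equation}

In three variables put $\varphi=\sum_{a\ne b}\zeta_a\overline{\zeta_b}$. This function is real and bounded, and $V\varphi=-\varphi$. We have $\E\varphi=0$ and $\E\varphi^2=6$. A monomial in $\varphi^3$ can have nonzero mean only if all its exponents lie in $\{0,\pm3\}$. There are twelve constant terms and six terms $\zeta_a^3\overline{\zeta_b}{}^3$. Thus
$$
\tau:=\E\varphi^3=12+6\Big|\int\zeta^3\,d\nu\Big|^2>0 ,
$$
independently of $\theta$.

Take copies $\varphi_1,\dots,\varphi_n$ of $\varphi$ in disjoint triples of variables, and put
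$$
\Sigma=\sum_{j=1}^n\varphi_j,\qquad B(s)=e^{-3ns^2}\prod_{j=1}^n(1+is\varphi_j).
$$
Then $VB(s)=B(-s)$. Adding an integer to $\alpha$, we may assume $\alpha>0$. Define $\beta>0$ by $\tau\beta^3=3\pi\alpha$, and let $s=\beta mn^{-1/3}$. Then $ns^4\to0$, and Taylor's formula gives
$$
\log B(s)=is\Sigma+\frac{s^2}2\sum_j(\varphi_j^2-6)-\frac{is^3}3\sum_j\varphi_j^3+O(ns^4).
$$
By Chebyshev's inequality, the second term tends to $0$ and the third to $-i\pi\alpha m^3$ in probability, uniformly in $\theta$. Also $\|B(s)\|_\theta^2=e^{-6ns^2}(1+6s^2)^n\to1$. Convergence in probability together with convergence of the norms yields
$$
B(s)\approx e^{is\Sigma}e^{-i\pi\alpha m^3}.
$$
So \eqref{onecube} holds with $b_m=e^{i\pi\alpha m^3}B(s)$ and $2\pi y=\beta n^{-1/3}\Sigma$. Finally, for $m\neq0$ and large $n$ we have $|\E e(my)|\le(1-2s^2)^n\to0$. Hence $y$ is asymptotically uniform.

\smallskip
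\noindent\emph{Step 2: a cubic polynomial.} Lift $P$ to a polynomial of degree at most $3$ with integer coefficients. By polarization,
$$
P(m)/3=\sum_a\alpha_aL_a(m)^3\qquad(m\in\Z^d),
$$
with real $\alpha_a$ and affine forms $L_a$ having integer coefficients. Include the $d$ coordinate forms among the $L_a$, with coefficient zero if necessary. Apply Step 1 to each $\alpha_a$, using disjoint sets of variables, to get $b^{(a)}_\bullet$ and $y_a$. Put
$$
b_m=\prod_ab^{(a)}_{L_a(m)},\qquad y=\sum_ay_a\nabla L_a\in(\R/\Z)^d,\qquad \rho=e\Big(\sum_aL_a(0)y_a\Big).
$$
The coordinate forms ensure that $y$ is asymptotically uniform. By independence, for each fixed $m\in\Z^d$,
\begin{equation}\label{manycubes}
b_m\approx\rho\,e(m\cdot y),\qquad Vb_m\approx\overline\rho\,\omega^{P(m)}e(-m\cdot y).
\end{equation}

\smallskip
\noindent\emph{Step 3: passage to $G$.} For $x\in(\R/\Z)^d$, let $[x]\in G$ be obtained by rounding $3x$ to the nearest integer vector. Then $[-x]=-[x]$ outside a closed null set. For $m\in G$, the Fourier series of $x\mapsto\chi_m([x])$ involves only frequencies $m'\equiv m\pmod3$. Approximate it in $L^2$ by a finite sum $\sum_{m'\equiv m}a_{m'}e(m'\cdot x)$, and define
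$$
\widetilde{\chi_m}=\sum_{m'\equiv m}a_{m'}b_{m'},\qquad Y=[y].
$$
Note that $\omega^{P(m')}=\omega^{P(m)}$ throughout the sum. The error in the Fourier approximation is bounded and continuous almost everywhere, so its norm under the law of $\pm y$ tends to its Lebesgue $L^2$ norm. The lemma now follows from \eqref{manycubes} and linearity, on choosing first the approximations and then $n$.
\end{proof}

\subsection{Concentrating the coefficients}
Let $\F$ be a field with $Q=3^r$ elements, and let $\Tr:\F\to\F_3$ be the trace. For $v,y\in\F$ put
\begin{equation}\label{gauss}
\psi_v(y)=Q^{-1/2}\sum_{m\in\F}\omega^{\Tr(vm^2+my)} .
\end{equation}
Then $\psi_0=\sqrt Q\,1_{\{0\}}$. For $v\ne0$, the evaluation of quadratic Gauss sums gives $|\psi_v|\equiv1$.

\begin{lem}\label{focus}
Let $H\ge5$, and let $(c_k)_{k\in\{-1,0,1\}^W}$ satisfy $\frac14\le\sum|c_k|^2\le4$. There are a group $G=\F_3^d$, a cubic multiplier $U$, and maps $a:G\to\T$ and $\Theta:G\to\{1,\omega,\omega^2\}^W$ such that the set
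$$
E=\Big\{y\in G:\ \max_k|c_k|\,|U(a\Theta^k)(y)|\ge H\Big\}
$$
has measure at least $1/(48H^2)$.
\end{lem}

\begin{proof}
Regard the indices $k$ as elements of $\F_3^W$, and consider only those with $c_k\ne0$. For each of them choose a field $K_k$ of characteristic $3$ whose order $Q_k$ satisfies $H^2\le Q_k|c_k|^2<3H^2$. Then
$$
\frac1{12H^2}\le\sigma:=\sum_k\frac1{Q_k}\le\frac4{H^2}<\frac12 .
$$
Let $G=\F_3^W\times\prod_kK_k$, with points $(y_*,(y_k))$. Using the trace pairing on each $K_k$, write the dual variables as $(m_*,(m_k))$. Put
$$
\Theta^k=\omega^{k\cdot y_*},\qquad a=\prod_k\psi_1(y_k).
$$
Given linear maps $h_k:\F_3^W\to K_k$, let $U$ be the multiplier defined by
$$
P=\sum_k\Tr\big((h_k(m_*-k)-1)\,m_k^2\big).
$$
This polynomial has degree at most $3$, and \eqref{gauss} gives
$$
U(a\Theta^k)=\Theta^k\prod_{k'}\psi_{h_{k'}(k-k')}(y_{k'}).
$$

Call $k$ \emph{isolated} if $h_{k'}(k-k')\ne0$ for all $k'\ne k$. In that case $|U(a\Theta^k)|=\sqrt{Q_k}\,1_{\{y_k=0\}}$, so $\{y_k=0\}\subset E$. If the maps $h_{k'}$ are chosen uniformly at random, a given $k$ fails to be isolated with probability at most $\sigma<1/2$. We can therefore choose them so that the isolated $k$ satisfy $\sum1/Q_k\ge\sigma/2$. The events $\{y_k=0\}$ are independent. Hence $E$ has measure at least $1-e^{-\sigma/2}\ge\sigma/4$.
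\end{proof}

\section{Proof of Theorems \ref{crit} and \ref{main}}\label{sec3}

\subsection{Divergence in the model}
Let $W$ be a disjoint union of finite sets $W_1,\dots,W_K$, which we call \emph{windows}. Put $W_{<j}=W_1\cup\dots\cup W_{j-1}$. For each $j$, a $W$-polynomial has a unique expansion
$$
f=\sum_{k\in\{-1,0,1\}^{W_{<j}}}f_{j,k}\,\zeta^k,
$$
where $f_{j,k}$ involves only the variables in $W_j\cup\dots\cup W_K$. Define
$$
\M_jf=\max_k\big|\tfrac12(1+V_{W_j})f_{j,k}\big|,\qquad \M f=\max_{1\le j\le K}\M_jf ,
$$
with $\M f=0$ if $K=0$. These are continuous functions on $\T^W$.

\begin{prop}\label{model}
For every $A\ge1$ there is $\varepsilon>0$ with the following property. For all $K\ge0$ and $\eta>0$ there are $K$ windows and a polynomial $f$ such that, for every $\theta$,
$$
\big\||f|-1\big\|_\theta<\eta,\qquad \PP_\theta(\M f\le A)<(1-\varepsilon)^K+\eta .
$$
\end{prop}

\begin{proof}
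Put $H=2A+3$ and $\varepsilon=1/(48H^2)$. We use induction on $K$, and may assume $\eta<1$. For $K=0$ take $f=1$.

Let $f=\sum c_k\zeta^k$ work for $K$ and $\eta/2$, on the union $W$ of $K$ windows. Then $\frac14\le\sum|c_k|^2\le4$. There are finitely many $\theta$, so we can find $0<\delta<1/2$ with
\begin{equation}\label{old}
\PP_\theta(\M f\le A+\delta)<(1-\varepsilon)^K+\eta/2\qquad\text{for all }\theta .
\end{equation}
Take $G,U,a,\Theta,E$ from Lemma \ref{focus}, and put $h_k=a\Theta^k$. Apply Lemma \ref{emul} to $U$ with a parameter $\eta'$. Its set of variables is the new window $W_{K+1}$. Define
$$
F=\sum_kc_k\,\widetilde{h_k}\,\zeta^k ,
$$
where $\zeta$ denotes the old variables. Below, $o(1)$ denotes a number, or a function in $\|\cdot\|_\theta$, that tends to zero with $\eta'$, uniformly in $\theta$.

Since $\widetilde{h_k}=\rho\,a(Y)\Theta(Y)^k+o(1)$ and $|\rho\,a(Y)|=1$, we have
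\begin{equation}\label{rot}
|F|=|f(\Theta(Y)\zeta)|+o(1),\qquad \M_jF=(\M_jf)(\Theta(Y)\zeta)+o(1)\quad(j\le K).
\end{equation}
Conditionally on the new variables, $\Theta(Y)\zeta$ has law $\PP_{\theta'}$ for some $\theta'$. The first relation therefore gives $\||F|-1\|_\theta<\eta/2+o(1)$.

For the new window, Lemma \ref{emul} gives
$$
\M_{K+1}F=\max_k\tfrac12|c_k|\,\big|\rho\,h_k(Y)+\overline\rho\,(Uh_k)(-Y)\big|+o(1).
$$
Here $|c_kh_k|\le2$. So the maximum is at least $(H-2)/2=A+1/2$ whenever $-Y\in E$. Together with \eqref{rot} this shows that
$$
\PP_\theta(\M F\le A)\le\PP_\theta\big(-Y\notin E,\ (\M f)(\Theta(Y)\zeta)\le A+\delta\big)+o(1).
$$
The event $-Y\notin E$ depends only on the new variables, and has probability at most $1-\varepsilon+\eta'$. Conditioning on these variables and using \eqref{old}, we obtain
$$
\PP_\theta(\M F\le A)\le(1-\varepsilon)\big((1-\varepsilon)^K+\eta/2\big)+o(1).
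$$
A sufficiently small $\eta'$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}\label{carry}
Let $u,z,t,c$ be as in Definition \ref{switch}, and write $\La=\La(N,\LL)$. For $\epsilon\in\{-1,0,1\}$ and $\gamma\in\{0,1\}$, the first three pairs of the switch give
\begin{equation}\label{rule}
u+\epsilon t+\gamma c=\ell+N\gamma'c\quad\text{for some }\ell\in\LL,\qquad
\gamma'=\begin{cases}\gamma,&\epsilon\ne1,\\1-\gamma,&\epsilon=1.\end{cases}
\end{equation}
The last pair gives $z+\gamma c\in\LL$. We think of $\gamma c$ as a carry. The entry $u+t$ toggles it, the entries $u$ and $u-t$ pass it on, and the entry $z$ records and absorbs it.

In particular, the three numbers $u+\epsilon t+Nz$ belong to $\La$. Their exponentials are orthogonal, so the law $\nu$ of $e(tx)$ under $\mu$ satisfies \eqref{moments}.

Fix $A\ge1$, and choose $K$ with $(1-\varepsilon)^K<1/(2A)$. Given $0<\eta<1/(2A)$, take $W_1,\dots,W_K$ and $f=\sum c_k\zeta^k$ from Proposition \ref{model}.

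\smallskip
\noindent\emph{Placing the windows.} Divide an initial segment of the positions $0,1,2,\dots$ into consecutive intervals $I_K<I_{K-1}<\dots<I_1$. Let $p_j$ be the last position of $I_j$. Assign to each $i\in W_j$ a position $r(i)\in I_j\setminus\{p_j\}$, so that any two assigned positions differ by at least a large integer $g$. Put
$$
\xi_0=\sum_{j=1}^K\Big(zN^{p_j}+u\sum_{r\in I_j\setminus\{p_j\}}N^r\Big),\qquad
\xi(k)=\xi_0+t\sum_{i\in W}k_iN^{r(i)} .
$$
Apply \eqref{rule} from the lowest position upwards. The carry is zero at the start of each interval and after the last one. Hence $\xi(k)\in\La$, and its digits have two properties.
\begin{enumerate}
\item[(a)] The digits in $I_j$ are determined by $k|_{W_j}$, and they determine $k|_{W_j}$.
\item[(b)] The digit at $p_j$ is $z$ if $\#\{i\in W_j:k_i=1\}$ is even, and $z+c$ if it is odd.
\end{enumerate}
For the second half of (a), note that these digits determine $\sum_{i\in W_j}k_iN^{r(i)}$.

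A \emph{block of level $p$} is a set $\mathfrak b=\{\la_n:bq^p\le n<(b+1)q^p\}$ with $b\ge0$ an integer. Two frequencies lie in the same block exactly when their digits agree in all positions $\ge p$. The projection $P_{\mathfrak b}$ onto a block is an increment of $(s_n)$, and different blocks of one level are orthogonal. Define
$$
\zeta_i(x)=e(tN^{r(i)}x),\qquad F=\sum_kc_ke_{\xi(k)}=e_{\xi_0}\,f(\zeta(x)).
$$
By (a) and (b), $\xi(k)$ and $\xi(k')$ lie in the same block of level $p_j$ if and only if $k$ and $k'$ agree on $W_{<j}$ and have the same parity on $W_j$. Consequently
\begin{equation}\label{dom}
\max_{\mathfrak b\text{ of level }p_j}|P_{\mathfrak b}F(x)|\ge(\M_jf)(\zeta(x)).
\end{equation}

\smallskip
\noindent\emph{Independence.} If $x=\sum d_rN^{-r}$, then $\zeta_i(x)=e(t\sum_{r\ge1}d_{r(i)+r}N^{-r})$. This variable has law $\nu$, and it is within $O(N^{-g})$ of a function of $d_{r(i)+1},\dots,d_{r(i)+g}$. These groups of digits are disjoint for different $i$. So the law of $\zeta(x)$ tends weakly to $\nu^W$ as $g\to\infty$.

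The function $|f|$ is continuous and the set $\{\M f\le A\}$ is closed. By Proposition \ref{model} and \eqref{dom}, for large $g$ the function $F$ satisfies \eqref{goal}. The $K$ families are the blocks of levels $p_1,\dots,p_K$ that contain a frequency of $F$. Lemma \ref{trunc} finishes the proof.\qed

\subsection{Proof of Theorem \ref{main}}
We first construct the spectrum. Translating $\LL_0$ and changing representatives modulo $N$, we may assume that
$$
\{-t,0,t\}\subset\LL_0\subset[-N/2,N/2],\qquad 0<t<N/2 .
$$
In particular $N\ge3$. For a large $m$ put
$$
B=N^m,\qquad \D_m=\sum_{j<m}N^j\D,\qquad \LL_m=\sum_{j<m}N^j\LL_0 .
$$
Then $(B,\D_m,\LL_m)$ is a Hadamard triple, $\gcd(\D_m)=1$ and $\mu_{B,\D_m}=\mu$.

Let $c=Nt$, $u=N^{m-1}t$ and $z=0$. The set $\LL_m$ contains $0$, $c$ and the six numbers $u+\epsilon t+\gamma c$. Form $\LL$ by subtracting $Bc$ from the three digits
$$u+c,\qquad u-t+c,\qquad u+t .$$
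Then $(B,\D_m,\LL)$ is a Hadamard triple, and $\LL$ contains a switch with respect to $B$.

Every digit in $\LL_m$ has modulus at most $\frac34(B-1)$. So the terms of an integral cycle for $(B,\LL)$ satisfy $|x_j|\le1+2c$, a bound independent of $m$. The digit used at $x_j$ is congruent to $-x_j$ modulo $B$. The three altered digits are at distance at least $N^{m-1}-t-c$ from $B\Z$, so for large $m$ they are not used. The cycle is then a cycle for $(B,\LL_m)$, whence $|x_j|\le3/4$ and $x_j=0$.

By Theorem \ref{LW}, $\La(B,\LL)$ is a spectrum of $\mu$. Theorem \ref{crit} gives (i). Since $0<2u<B-1$, part (ii) follows from the next proposition, applied in base $B$.

\begin{prop}\label{size}
Let $(N,\D,\LL)$ be a Hadamard triple with $q<N$, and let $\La=\La(N,\LL)$ be a spectrum of $\mu_{N,\D}$. If $\LL$ contains a switch with $0<2u<N-1$, then the conclusions of Theorem \ref{main}(ii) hold.
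\end{prop}

\begin{proof}
The set $\La$ meets only $q^j$ residue classes modulo $N^j$, so it cannot contain all of $0,c,2c,\dots$. Choose $w\in\La$ with $w+c\notin\La$.

Take a single window $W$, a $W$-polynomial $f=\sum c_k\zeta^k$, and positions $r(i)$ with gaps at least $g$. For a large integer $J$ put
$$
\xi_0=u\sum_{r<J}N^r+wN^J,\qquad \xi(k)=\xi_0+t\sum_ik_iN^{r(i)},\qquad F=\sum_kc_ke_{\xi(k)} .
$$
By \eqref{rule},
$$
\xi(k)=v+N^J(w+\gamma c),\qquad v\in\sum_{r<J}N^r\LL,
$$
where $\gamma$ is the parity of $\#\{i:k_i=1\}$. Thus $\xi(k)\in\La$ if and only if $\gamma=0$.

Moreover, $e_{\xi(k)}$ is orthogonal to $e_\la$ whenever $\la\in\La$ and $\la\not\equiv\xi(k)\pmod{N^J}$. Indeed, let $r<J$ be the first position where the digits of $v$ and $\la$ differ. The Hadamard property gives $\sum_{d\in\D}e(d(\xi(k)-\la)/N^{r+1})=0$, and this sum is a factor of the inner product.

Let $C=\max_k|\xi(k)-\xi_0|$, which does not depend on $J$. Let $P$ be the increment of $(S_R)$ that corresponds to the frequencies with $\big||\la|-|\xi_0|\big|\le C$. As $J\to\infty$,
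$$2\xi_0/N^J\to2w+2u/(N-1)\notin\Z .$$
So for large $J$, such a frequency can be congruent to $\xi(k)$ modulo $N^J$ only if it equals $\xi(k)$. Hence $P$ fixes $e_{\xi(k)}$ if $\gamma=0$ and annihilates it if $\gamma=1$. With $\zeta(x)$ as in Subsection \ref{carry}, we obtain
$$
|F|=|f(\zeta(x))|,\qquad |PF|=\tfrac12|(f+Vf)(\zeta(x))| .
$$

Now let $G$ be a field with $Q=3^r$ elements, and let $U$ have phase $\Tr(m^2)$, so that $U\psi_0=\psi_1$. Take $f=\widetilde{\psi_0}$ from Lemma \ref{emul}. Fix $p\in[1,2)$. Then $\|\psi_0\|_p=Q^{1/2-1/p}$, and on $\{Y\ne0\}$ we have $|\rho\psi_0(Y)+\overline\rho\psi_1(-Y)|=1$. Choosing first $\eta$ small and then $g$ large, we get
$$
\|F\|_p\le2Q^{1/2-1/p},\qquad \mu(|PF|\le2/5)\le2/Q .
$$
Let $Q\to\infty$. Lemma \ref{baire}, applied to multiples of $F$ in the Fr\'echet space $\bigcap_{p<2}L^p(\mu)$, gives almost everywhere divergence. The same inequalities show that the $S_R$ are not uniformly bounded on $L^p(\mu)$ for $p<2$. Since $S_R$ is self-adjoint, this also holds for $p>2$.
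\end{proof}

\section{Examples and spectra in the plane}\label{sec4}

\subsection{Examples}
\begin{exam}\label{ex1}\rm
Let $q\ge6$, $N=qM$ with $M\ge1$, and $\D=\{0,\dots,q-1\}$. Put
$$
\LL=M\big(\{0,\ 1,\ 2-N,\ 3,\ 4-N,\ -1-N\}\cup\{j\in\Z:5\le j\le q-2\}\big).
$$
Since $\LL/M$ is a complete residue system modulo $q$, the triple $(N,\D,\LL)$ is Hadamard. It contains a switch with $u=c=M$, $t=-2M$ and $z=0$.

The terms of an integral cycle are multiples of $M$ in the interval $(-2M,M)$. The only possible successor of $-M$ or of $0$ is $0$, so the cycle is zero. Therefore $\La(N,\LL)$ is a spectrum and Theorem \ref{crit} applies. If $M\ge2$, so does Proposition \ref{size}.
\end{exam}

\begin{proof}[Proof of Corollary \ref{circle}]
Take $q=N=6$ in Example \ref{ex1}. Then $\mu$ is Lebesgue measure on $[0,1]$, and its spectrum $\La(6,\LL)\subset\Z$ must be all of $\Z$. The functions $F$ of Subsection \ref{carry} have integer frequencies, so Lemma \ref{trunc} applies with $X=\R/\Z$.
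\end{proof}

\begin{exam}\label{ex2}\rm
Let $N=12M$ with $M\ge1$, and let $m_0,\dots,m_5$ be odd integers. Put
\begin{gather*}
\D=\bigcup_{s=0}^5\big(s+N\{0,6m_s\}\big),\\
\LL_1=2M\{0,1,2-N,3,4-N,-1-N\},\qquad \LL_2=\{0,M\}.
\end{gather*}
The sets $\{0,\dots,5\}\oplus\{0,6m_s\}$ and $(\LL_1\oplus\LL_2)/M$ are complete residue systems modulo $12$. These data form a product-form Hadamard triple in the sense of \cite{AL}.

The terms of an integral cycle for $\LL_1\oplus\LL_2$ lie in $\{-2M,-M,0\}$, and each has $0$ as its only possible successor. By \cite[Theorem 1.2]{AFJ}, the absence of nonzero integral cycles implies that $\La(N,\LL_1\oplus N^{-1}\LL_2)$ is a spectrum of $\mu_{N,\D}$. Its digit set contains $\LL_1$, which contains a switch with $u=c=2M$, $t=-4M$ and $z=0$. So the Fourier series of a generic continuous function diverges almost everywhere for this product-form spectrum.
\end{exam}

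\subsection{Proof of Theorem \ref{plane}}
Write $N$ for the base $N^m$ of Theorem \ref{main}, and let $q=\#\LL\le N$. For $n=\sum n_jq^j$ put $n^*=\sum n_jN^j$, which increases strictly with $n$. Let $\alpha=\sum_{r\ge1}N^{-r!}$, and define
\begin{align*}
\mathbf\Lambda&=\{(\la_n,\ l+\alpha n^*):n\ge0,\ l\in\Z\},\\
\mathbf L&=\{(\ell_i,\ j+\alpha i):0\le i<q,\ 0\le j<N\}.
\end{align*}
Each column of $\mathbf\Lambda$ is a translate of $\Z$, so $\mathbf\Lambda$ is a spectrum of $\mu\times{\rm Leb}|_{[0,1]}$. The identities $\la_{qn+i}=N\la_n+\ell_i$ and $(qn+i)^*=Nn^*+i$ show that $\mathbf\Lambda=\mathbf L\oplus N\mathbf\Lambda$. They also show that
$$
(N^{r!}\la_n,\ l+\delta_rn^*)\in\mathbf\Lambda\qquad(n\ge0,\ l\in\Z),
$$
where $\delta_r>0$ is the fractional part of $\alpha N^{r!}$. Note that $\delta_r\to0$.

Given $A$ and $\eta$, take $F=\sum_{n<q^J}a_ne_{\la_n}$ from Subsection \ref{carry}, with $J\ge p_1$. It satisfies \eqref{goal} for the blocks of $K$ levels. Put
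$$
\mathbf F(x,y)=\sum_{n<q^J}a_n\,e\big(N^{r!}\la_nx+(l+\delta_rn^*)y\big).
$$
For fixed $r$ and large $l$, both the Euclidean norm and the maximum norm of these frequencies increase strictly with $n$. Thus, for either method of summation, the blocks of one level correspond to disjoint intervals of norms. These intervals define mutually orthogonal increments $\mathbf P_{\mathfrak b}$ that select the same terms of $\mathbf F$ as $P_{\mathfrak b}$ does of $F$. As $r\to\infty$, uniformly in $x$, in $y\in[0,1]$ and in all such $l$,
$$
|\mathbf F(x,y)|=|F(N^{r!}x)|+o(1),\qquad |\mathbf P_{\mathfrak b}\mathbf F(x,y)|=|P_{\mathfrak b}F(N^{r!}x)|+o(1).
$$
The frequencies of $F$ are integers, and $N^{r!}x$ has the same law as $x$ modulo $1$. So $\mathbf F$ satisfies \eqref{goal} for large $r$. Lemma \ref{trunc} applies to both methods of summation, and the two resulting dense $G_\delta$ sets intersect in a dense $G_\delta$ set. For the unit square, take $\mu$ to be Lebesgue measure on $[0,1]$.\qed

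\begin{thebibliography}{99}

\bibitem{AFJ} L.-X. An, Y.-S. Fu and M.-X. Jiang, \emph{Characterization on spectra of self-similar measures and the dual spectral set conjecture}, arXiv:2609.05830.

\bibitem{AL} L.-X. An and C.-K. Lai, \emph{Product-form Hadamard triples and its spectral self-similar measures}, Adv. Math. 431 (2023), 109257.

\bibitem{Bi} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. 28 (1967), 363--388.

\bibitem{BMMN} M. Braverman, K. Makarychev, Y. Makarychev and A. Naor, \emph{The Grothendieck constant is strictly smaller than Krivine's bound}, Forum Math. Pi 1 (2013), e4.

\bibitem{Ca} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{DHS} D. Dutkay, D. Han and Q. Sun, \emph{Divergence of the mock and scrambled Fourier series on fractal measures}, Trans. Amer. Math. Soc. 366 (2014), 2191--2208.

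\bibitem{E1} \emph{Endpoint convergence and heat summation for scaled two-digit Cantor spectra}, preprint, arXiv:2612.14155.

\bibitem{Fe1} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 191--195.

\bibitem{Fe2} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{Hu} R. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{JP} P. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{LW} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{Ol} A. M. Olevski\u{\i}, \emph{Fourier Series with Respect to General Orthogonal Systems}, Springer, 1975.

\bibitem{PA} W.-Y. Pan and W.-H. Ai, \emph{Divergence of mock Fourier series for spectral measures}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1818--1832.

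\bibitem{Sa} S. Saks, \emph{Sur les fonctionnelles de M. Banach et leur application aux d\'eveloppements des fonctions}, Fund. Math. 10 (1927), 186--196.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. USA 33 (1947), 333--338.

\bibitem{Sc} F. Schipp, \emph{Certain rearrangements of series in the Walsh system}, Mat. Zametki 18 (1975), 193--201.

\bibitem{E2} \emph{Spectral dilations and mock Fourier divergence for two-seed Cantor spectra}, preprint, arXiv:2612.14159.

\bibitem{St} R. Strichartz, \emph{Convergence of mock Fourier series}, J. Anal. Math. 99 (2006), 333--353.

\bibitem{TW} M.-W. Tang and Z.-Y. Wu, \emph{Almost everywhere convergence of mock Fourier series for the middle-fourth Cantor measure}, arXiv:2607.27796.

\bibitem{XZ} X. Xie and H. Zhang, \emph{The K\"onig constant is one}, preprint, 2026.

\bibitem{Za} Z. Zahorski, \emph{Une s\'erie de Fourier permut\'ee d'une fonction de classe $L^2$ divergente presque partout}, C. R. Acad. Sci. Paris 251 (1960), 501--503.

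\end{thebibliography}

\end{document}
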